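\documentclass{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[A short proof of the classification of Yamabe solitons]{A short proof of the classification of locally conformally flat Yamabe solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Daskalopoulos and Sesum that complete locally conformally flat gradient Yamabe solitons of positive sectional curvature are rotationally symmetric. For a nonconstant potential the symmetry is read off from one first order identity along geodesics, with no structure theorem for warped products. For a constant potential we apply the maximum principle to the least Ricci eigenvalue. We then derive the classification of these solitons, with the exact range of the parameter.
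\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove, by elementary means, the rotational symmetry and the classification of positively curved Yamabe solitons due to Daskalopoulos and Sesum \cite{DS}. All manifolds are smooth, connected and of dimension $n\ge2$, and $R$ denotes the scalar curvature.

\begin{defn}\label{defn}
A Riemannian manifold $(M,g)$ is a gradient Yamabe soliton with potential $f\in C^\infty(M)$ if, for some constant $\rho$,
\begin{equation}\label{eq-sol}
\nabla^2f=(R-\rho)\,g.
\end{equation}
After scaling, $\rho$ is $1$ (shrinker), $0$ (steady soliton) or $-1$ (expander).

We call $(M,g)$ rotationally symmetric if there are $p\in M$ and $L\in(0,\infty]$ such that $\exp_p$ maps the open ball of radius $L$ diffeomorphically onto $M$, or onto $M$ minus one point, and in polar coordinates
\begin{equation}\label{eq-polar}
\exp_p^*g=dt^2+\psi(t)^2\,g_{S^{n-1}},\qquad 0<t<L.
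\end{equation}
\end{defn}

These solitons give self-similar solutions of the Yamabe flow $\partial_tg=-Rg$, and the proof of their symmetry in \cite{DS} uses the flow, through the evolution of Chow's Harnack quantity \cite{Ch}. Much shorter proofs were found by Cao, Sun and Zhang \cite{CSZ} and by Catino, Mantegazza and Mazzieri \cite{CMM}. They do not need conformal flatness, and they rest on a structure theorem that goes back to Tashiro \cite{Ta}. One shows that $g$ is a warped product near a regular level set of $f$, continues this description to a maximal interval, and sorts the outcome into three global types. One then discards a type by a curvature computation and identifies the fibre as a round sphere by analysing the end where it collapses. The recent classification of Maeta \cite{Ma} starts from the same structure theorem.

Those proofs assume that $f$ is nonconstant, whereas the statement in \cite{DS} does not. A constant potential means that $R$ is constant. This case is due to Tani \cite{Tani} for compact manifolds. It is also known for complete ones (see \cite[Proposition 4.12]{CMR}), where the usual route combines the conformal classification of Zhu \cite{Zh} and Carron and Herzlich \cite{CH} with the Liouville theorem of Caffarelli, Gidas and Spruck \cite{CGS}.

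We prove both cases directly, using none of these results.

\begin{thm}[Rotational symmetry]\label{thm-main}
Let $(M,g,f)$ be a complete gradient Yamabe soliton with positive Ricci curvature.
\begin{enumerate}[i.]
\item If $f$ is nonconstant, then $g$ is rotationally symmetric.
\item If $f$ is constant and $g$ is locally conformally flat, then $g$ has constant positive sectional curvature.
\end{enumerate}
In particular, a complete locally conformally flat gradient Yamabe soliton with positive sectional curvature is rotationally symmetric, unless it is a proper quotient of a round sphere.
\end{thm}

The quotients are solitons with $f=0$, so they have to be mentioned. They do not arise in the setting of \cite{DS}, where the potential is defined on $\R^n$. Thus Theorem \ref{thm-main} contains \cite[Theorem 1.3]{DS}. (Numbered references to \cite{DS} are to the arXiv version.)

The whole proof is in section \ref{sec-rs}. For part (i) we find the centre first, by following a single geodesic, and then differentiate the identity $\nabla f=h\,\sigma'$ across the geodesics $\sigma$ that leave the centre. The tangential part of the result says that $f$ is radial, and the normal part is \eqref{eq-polar}. No level set is studied and no local description has to be continued. The fibre is round from the start, since it is the unit sphere of $T_pM$.

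In the remaining sections we take $n\ge3$ and deduce the classification. As in \cite{DS}, it is expressed through an elliptic equation.

\begin{prop}[PDE formulation]\label{prop-pde}
A complete gradient Yamabe soliton with positive Ricci curvature and nonconstant potential is isometric to $(\R^n,u^{\frac4{n+2}}dx^2)$, where $u$ is a smooth positive radial solution of
\begin{equation}\label{eq-pde}
\frac{n-1}{m}\,\Delta u^m+\beta\,x\cdot\nabla u+\gamma\,u=0,\qquad m=\frac{n-2}{n+2},\quad \gamma=\frac{2\beta+\rho}{1-m},
\end{equation}
for some $\beta\in\R$. Conversely, each such solution defines a gradient Yamabe soliton.
\end{prop}

Set
\begin{equation}\label{eq-beta}
\beta_*=\min_{c\ge1}\Big(\frac{2c}{n-2}+\frac1{2c}\Big)=
\begin{cases}\dfrac{n+2}{2(n-2)},&3\le n\le6,\\[2mm] \dfrac2{\sqrt{n-2}},&n\ge6.\end{cases}
\end{equation}

\begin{thm}[Classification]\label{thm-class}
The complete noncompact locally conformally flat gradient Yamabe solitons with positive sectional curvature are, up to isometry, exactly the metrics $u^{\frac4{n+2}}dx^2$ given by smooth positive radial solutions of \eqref{eq-pde} on $\R^n$ in the following ranges.
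\begin{enumerate}[i.]
\item {\bf Shrinkers $\rho=1$:} $\beta\ge\beta_*$. Here $|x|^2u^{1-m}\to(n-1)(n-2)$ as $|x|\to\infty$.
\item {\bf Expanders $\rho=-1$:} $\beta>\frac12$.
\item {\bf Steady solitons $\rho=0$:} $\beta>0$. Here $|x|^2u^{1-m}\sim\frac{(n-1)(n-2)}{\beta}\log|x|$ as $|x|\to\infty$.
\end{enumerate}
For each such $\beta$ there is exactly one solution with a given value $u(0)>0$. The compact solitons with the same curvature properties are the spherical space forms.
\end{thm}

\begin{rem}
For shrinkers, a larger range of $\beta$ is stated in \cite[Theorem 1.7 and Proposition 4.4]{DS}. We show in section \ref{sec-class} that the curvature cannot be positive when $\beta<\beta_*$. Both values in \eqref{eq-beta} appear in the work of Daskalopoulos, King and Sesum \cite{DKS} on how a shrinker approaches the cylinder at infinity. The exact decay rates were obtained by Hsu \cite{Hs1,Hs2}.
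\end{rem}

\section{Positively curved Yamabe solitons are rotationally symmetric}\label{sec-rs}

In this section we prove Theorem \ref{thm-main}, using only textbook Riemannian geometry \cite{Pe}.

The ingredients of part (i) have precedents. Working outward from a critical point is the method of Obata \cite{Ob}. The closest argument we know is that of Wu and Ye \cite{WY}, who use \eqref{eq-key}, Jacobi fields and the same injectivity argument for the equation $\nabla^2f=F(f)\,g$ with a given function $F$. There $f$ is radial by uniqueness for the ODE along geodesics. In \eqref{eq-sol} the right side is not given as a function of $f$, and the tangential part of \eqref{eq-var} takes the place of that step. The concavity argument is used in \cite{CSZ,CMM} for the warping function. We apply it before anything is known about the metric.

\begin{proof}[Proof of Theorem \ref{thm-main} (i)]
Let $\sigma:\R\to M$ be a unit speed geodesic and put $h=(f\circ\sigma)'$. By \eqref{eq-sol} we have $h'=R-\rho$ and $\nabla_{\sigma'}\nabla f=h'\sigma'$, so $\nabla f-h\,\sigma'$ is parallel along $\sigma$. Hence, if $\nabla f$ is a multiple of $\sigma'$ at one point, then
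\begin{equation}\label{eq-key}
\nabla f=h\,\sigma'\qquad\mbox{along all of }\sigma.
\end{equation}

\smallskip
{\em The centre:} The Ricci identity $\operatorname{div}\nabla^2f=d\Delta f+\ric(\nabla f,\cdot)$ and \eqref{eq-sol} give $(n-1)\,dR=-\ric(\nabla f,\cdot)$. So along a geodesic satisfying \eqref{eq-key},
\begin{equation}\label{eq-concave}
(n-1)\,h''=-\ric(\sigma',\sigma')\,h.
\end{equation}
Start $\sigma$ at a point where $\nabla f\neq0$, in the direction of $\nabla f$, so that $h(0)>0$. No positive function on $\R$ is strictly concave, so $h$ has a zero. The zero is simple, because $h$ is a nontrivial solution of the linear equation \eqref{eq-concave}. We have found a point $p$ with $\nabla f(p)=0$ and $a:=R(p)-\rho\ne0$.

\smallskip
{\em The metric:} Since $\nabla f(p)=0$, identity \eqref{eq-key} holds on every geodesic $\sigma_\theta(t)=\exp_p(t\theta)$, $|\theta|=1$, with $h=h(t,\theta)$. Differentiate it with respect to $\theta$ in a direction $\xi\perp\theta$. If $J=\partial_\xi\sigma_\theta$ is the variation field, the left side becomes $\nabla_J\nabla f=h'J$, and so
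\begin{equation}\label{eq-var}
h'J=(\partial_\xi h)\,\sigma_\theta'+h\,J'.
\end{equation}
By the Gauss lemma $J$, and hence $J'$, is orthogonal to $\sigma'_\theta$. Therefore
$$\partial_\xi h=0\qquad\mbox{and}\qquad h'J=h\,J'.$$
The first equation says that $h=a\,\psi(t)$ does not depend on $\theta$. Here $\psi(0)=0$ and $\psi'(0)=1$. Let $L\le\infty$ be the first positive zero of $\psi$. The second equation says that $J/\psi$ is parallel on $(0,L)$, and its limit at $t=0$ is $J'(0)=\xi$. Thus $|J|=\psi\,|\xi|$, which is \eqref{eq-polar}. In particular $\exp_p$ is a local diffeomorphism on the ball $B=\{t<L\}$.

It is also injective there. Indeed, the point $\sigma_\theta(t)$ determines $t$, because $f(\sigma_\theta(t))=f(p)+a\int_0^t\psi$ is strictly monotone for $0\le t\le L$. For $0<t<L$ it then determines the velocity $\sigma'_\theta(t)=\nabla f/h(t)$, and hence $\theta$.

If $L=\infty$, then $\exp_p(B)=M$ by completeness. If $L<\infty$, then $J(L)=0$ for all $\theta$ and $\xi$. So all the $\sigma_\theta$ meet at time $L$ in one point $q$ conjugate to $p$, none of them minimizes beyond $q$, and $\exp_p(B)=M\setminus\{q\}$.
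\end{proof}

For part (ii) we start, as Tani \cite{Tani} does, from the Laplacian of the Ricci tensor. We apply it to the least eigenvalue instead of the norm, and localize with a cut-off function in the manner of Calabi \cite{Ca} and Cheng and Yau \cite{CY}.

\begin{lem}\label{lem-ric}
Let $g$ be locally conformally flat with constant scalar curvature, $n\geq3$. If $\lambda$ is the least eigenvalue of $\ric$ at a point and $e_1$ is a corresponding unit eigenvector, then
$$(\Delta\ric)(e_1,e_1)\le-\frac{\lambda\,(R-n\lambda)}{n-1}.$$
\end{lem}

\begin{proof}
Take an orthonormal eigenbasis $e_1,\dots,e_n$ with eigenvalues $\lambda=\lambda_1\le\dots\le\lambda_n$. Since the Weyl tensor vanishes, the plane $e_1\wedge e_j$ has curvature
$$K_{1j}=\frac1{n-2}\Big(\lambda+\lambda_j-\frac R{n-1}\Big).$$
Since the Cotton tensor vanishes and $R$ is constant, $\nabla_iR_{jk}=\nabla_jR_{ik}$ and $\operatorname{div}\ric=0$. Commuting derivatives, we get
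$$(\Delta\ric)(e_1,e_1)=\sum_j\nabla_j\nabla_1R_{j1}=-\sum_{j\ge2}K_{1j}\,(\lambda_j-\lambda).$$
Both factors in the last sum are nondecreasing in $j$, and their sums over $j\ge 2$ are $\lambda$ and $R-n\lambda$. The lemma is now Chebyshev's sum inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} (ii)]
Here $R\equiv\rho$, so we may assume $n\ge3$. Fix $o\in M$ and $\ell>0$, and on the ball of radius $\ell$ about $o$ set
$$d=\dist(o,\cdot),\qquad b=1-d^2/\ell^2.$$
The least Ricci eigenvalue $\lambda$ is continuous and positive on $M$, so $\lambda/b^2$ attains a minimum $\mu>0$ at a point $x$ of the open ball. Extend a unit eigenvector for $\lambda(x)$ to a field $V$ by parallel transport along the geodesics from $x$, and let $v=\ric(V,V)$. Near $x$ we have
\begin{equation}\label{eq-touch}
\mu\,b^2\le\lambda\le v,\qquad\mbox{with equality at }x,
\end{equation}
and $\Delta v(x)=(\Delta\ric)(V,V)(x)$.

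Suppose first that $x$ is not in the cut locus of $o$. The Laplacian comparison theorem gives $\Delta d^2\le2n$, and so at $x$
$$\ell^2\Delta b^2\ge8(1-b)-4nb\ge-\tfrac12(n+2)^2\,b^2,$$
the last step being $((n+2)b-4)^2\ge0$. By \eqref{eq-touch} we have $\mu\,\Delta b^2\le\Delta v$ at $x$. Lemma \ref{lem-ric} and division by $\mu b^2(x)=\lambda(x)$ now yield
\begin{equation}\label{eq-est}
R-n\lambda(x)\le\frac{(n-1)(n+2)^2}{2\ell^2}.
\end{equation}
If $x$ is in the cut locus, replace $d$ by $d_\epsilon=\epsilon+\dist(\sigma(\epsilon),\cdot)$, where $\sigma$ is a minimizing geodesic from $o$ to $x$. This function is smooth near $x$, it satisfies $d_\epsilon\ge d$ with equality at $x$, and $\Delta d_\epsilon(x)\le(n-1)/(d(x)-\epsilon)$. So \eqref{eq-touch} persists, and we obtain \eqref{eq-est} as $\epsilon\to0$.

Since $\lambda(o)\ge\mu\ge\lambda(x)$, estimate \eqref{eq-est} also holds with $o$ in place of $x$. Letting $\ell\to\infty$ gives $n\lambda(o)\ge R$, so all the Ricci eigenvalues at $o$ equal $R/n$. As $o$ was arbitrary and the Weyl tensor vanishes, $g$ has constant curvature.
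\end{proof}

\section{PDE formulation of the soliton equation}\label{sec-pde}

We now prove Proposition \ref{prop-pde}. Recall that the radial and the tangential planes of a metric \eqref{eq-polar} have curvatures
$$K_0=-\frac{\psi''}{\psi},\qquad K_1=\frac{1-\psi'^2}{\psi^2}.$$
Every sectional curvature lies between these two, and
\begin{equation}\label{eq-scal}
R=2(n-1)K_0+(n-1)(n-2)K_1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-pde}]
Keep the notation of the proof of Theorem \ref{thm-main} (i) and put $\beta=a/2\neq0$. The relation $h'=R-\rho$ reads
\begin{equation}\label{eq-R}
R=\rho+2\beta\,\psi'.
\end{equation}
Together with \eqref{eq-scal} it gives the Pohozaev type identity (compare \cite{Ma})
$$\Big((n-1)\,\psi^{n-2}(1-\psi'^2)-\frac\rho n\,\psi^n\Big)'=2\beta\,\psi^{n-1}\psi'^2.$$
If $L$ were finite, the left side would integrate to zero over $(0,L)$, and the right side would not. Hence $L=\infty$. By \eqref{eq-concave} the positive function $\psi$ is strictly concave on $(0,\infty)$, so $0<\psi'<1$ and $\psi\le t$.

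The function $\psi$ is smooth on $\R$, and it is odd because $\sigma_\theta(-t)=\sigma_{-\theta}(t)$. Therefore
$$r=t\,\exp\int_0^t\Big(\frac1{\psi(\tau)}-\frac1\tau\Big)\,d\tau$$
is a smooth odd function of $t$, with $r'>0$, $dr/r=dt/\psi$ and $r\ge t$ for $t\geq 0$. So $x=r\theta$ is a global coordinate identifying $M$ with $\R^n$, and $g=u^{1-m}dx^2$ with $u^{1-m}=\psi^2/r^2$. Note that $1-m=\frac4{n+2}$.

For any radial metric $u^{1-m}dx^2$, with $\psi=r\,u^{(1-m)/2}$ and $dt=\psi\,dr/r$, we have
$$R=-(1-m)\,\frac{n-1}m\,\frac{\Delta u^m}{u},\qquad \psi'=1+\frac{1-m}2\,\frac{x\cdot\nabla u}{u}.$$
Thus \eqref{eq-pde} is the same equation as \eqref{eq-R}. Conversely, if \eqref{eq-R} holds, then the smooth function $f=2\beta\int_0^t\psi=2\beta\int_0^ru^{1-m}\,r\,dr$ has Hessian $2\beta\psi'g=(R-\rho)\,g$.
\end{proof}

\section{Classification of the radial solitons}\label{sec-class}

It remains to decide which radial solutions of \eqref{eq-pde} define complete metrics of positive curvature. Each value $u(0)>0$ determines a unique smooth radial solution near the origin. This standard fact follows from the contraction principle in $C^1[0,\epsilon]$, applied to
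$$(u^m)_r=-\frac m{n-1}\,r^{1-n}\int_0^r\tau^{n-1}\big(\beta\tau\,u_r(\tau)+\gamma\,u(\tau)\big)\,d\tau,$$
and from elliptic regularity. Put
$$s=\log r,\qquad y=\psi',\qquad z=\frac{\psi^2}{(n-1)(n-2)},\qquad k=\frac{n-2}2.$$
Since $d/ds=\psi\,d/dt$, equations \eqref{eq-scal} and \eqref{eq-R} become
\begin{equation}\label{eq-sys}
z_s=2zy,\qquad y_s=k\,\big(1-y^2-z\,(\rho+2\beta y)\big).
\end{equation}
We have $K_0=-y_s/\psi^2$ and $K_1=(1-y^2)/\psi^2$. As $s\to-\infty$, the point $(z,y)$ tends to $(0,1)$, and both curvatures tend to their value at the origin,
$$\kappa=\frac{2\beta+\rho}{n(n-1)}.$$

\begin{claim}\label{claim}
Let $2\beta+\rho>0$. If $\rho z<1$ on $(-\infty,s_1)$, then $0<y<1$ and $y_s<0$ on this interval.
\end{claim}

\begin{proof}
The inequalities hold near $-\infty$ because $\kappa>0$. At a first zero of $y$ we would have $y_s=k(1-\rho z)>0$, which is impossible. At a first zero of $y_s$ we would have $0<y<1$ and $y_{ss}\ge0$, whereas \eqref{eq-sys} gives
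$$y_{ss}=-2kyz\,(\rho+2\beta y)=-2ky\,(1-y^2)<0.\qedhere$$
\end{proof}

Suppose that $2\beta+\rho>0$ and that $\rho z$ never reaches $1$. By the claim, $0<y<1$ and $0<z_s<2z$, so the solution exists for all $s$. The metric is complete, since $dt=\psi\,ds$ and $\psi$ increases, and its sectional curvature is positive.

\begin{proof}[Proof of Theorem \ref{thm-class}]
By Proposition \ref{prop-pde}, a compact soliton of positive curvature has constant potential. By Theorem \ref{thm-main} (ii), the locally conformally flat ones with constant potential are the spherical space forms. So the noncompact solitons in the theorem come from \eqref{eq-pde}, and $\kappa>0$ forces $2\beta+\rho>0$. We distinguish two cases.

\smallskip
{\em Expanders and steady solitons $\rho\le0$:} The condition $2\beta+\rho>0$ is the range stated in the theorem. It is sufficient, since $\rho z<1$ holds automatically. When $\rho=0$, system \eqref{eq-sys} gives
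$$(y+k\beta z)_s=k\,(1-y^2).$$
So $z$ grows at most linearly. As $(\log z)_s=2y$, the decreasing function $y$ must tend to $0$. The same identity then gives $\beta z\sim s$, which is the stated behavior.

\smallskip
{\em Shrinkers $\rho=1$:} We compare the orbit with lines through $(z,y)=(1,0)$, as in the theory of travelling fronts \cite{HR}. While $z<1$, the slope $c=y/(1-z)$ satisfies $c(-\infty)=1$ and
\begin{equation}\label{eq-c}
c_s=k\,(1-z)(1-c^2)+z\,P(c),\qquad P(c)=2c^2-2k\beta c+k.
\end{equation}
By \eqref{eq-beta}, the inequality $\beta\ge\beta_*$ holds exactly when $P(c_0)\le0$ for some $c_0\ge1$.

Let $\beta\ge\beta_*$. If we can take $c_0>1$, then $c_s<0$ whenever $c=c_0$, so $c$ stays below $c_0$. Hence
$$(1-z)_s=-2cz\,(1-z)\ge-2c_0\,(1-z),$$
and $z$ never reaches $1$. If only $c_0=1$ is available, then $P(1)=0$. In this case the solutions are the Barenblatt profiles $u^{1-m}=(n-1)(n-2)/(A+r^2)$, $A>0$, for which $c\equiv1$ and $z<1$. Either way the metric is complete and has positive curvature.

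Conversely, let the metric be complete with positive curvature. Then $\psi$ is positive and strictly concave on $(0,\infty)$, so $y$ decreases within $(0,1)$ and $z$ increases. Since $1+2\beta y\ge\min(1,1+2\beta)>0$, an unbounded $z$ would drive $y$ to $-\infty$ by \eqref{eq-sys}. So $z$ has a finite limit. The first equation in \eqref{eq-sys} gives $y\to0$, and the second then gives $z\to1$. This is the stated behavior at infinity, and it shows that $c$ is defined for all $s\in\R$.

Suppose that $\beta<\beta_*$. Then $P(c)\ge\delta c^2$ on $[1,\infty)$ for some $\delta>0$. As $s\to-\infty$, the limit $K_1\to\kappa$ gives
$$c=1+\Big(1-\frac{(n-2)(2\beta+1)}{2n}\Big)z+o(z),$$
and the coefficient of $z$ is positive because $\beta<\beta_*\le\frac{n+2}{2(n-2)}$. So $c>1$ near $-\infty$. This persists for all $s$, since $c_s>0$ whenever $c=1$. Once $z$ is close to $1$, equation \eqref{eq-c} gives
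$$c_s\ge\big(\delta z-k(1-z)\big)\,c^2\ge\tfrac\delta2\,c^2,$$
and $c$ blows up at a finite value of $s$. This contradiction shows that $\beta\ge\beta_*$.
\end{proof}

\end{document}
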